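# Affine Spacetimes without a Convex Cauchy Surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** An affine spacetime is a flat equiaffine manifold with a parallel field of proper convex cones. Ablondi classified the maximal globally hyperbolic ones that have a compact, locally uniformly convex Cauchy surface. We remove the convexity hypothesis in every dimension when the boundary of the cone is of class $C^{1,1/2}$, and more generally when the linear holonomy satisfies a bunching inequality. The spacetime is then the quotient of a convex domain and is complete in one time direction. If its fundamental group has no non-trivial solvable normal subgroup, it comes from an affine deformation of a group dividing the cone. We also prove completeness in one time direction for polyhedral cones. Finally, we show that completeness fails without a parallel volume, by an example at the threshold of the bunching inequality.

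## Introduction

In this article we study spatially closed flat spacetimes whose light cone need not be quadratic. We ask whether such a spacetime can *recollapse*, that is, have both a beginning and an end.

### Flat Lorentzian spacetimes

Let $d\ge2$. We write MGHC for maximal globally hyperbolic with a compact Cauchy surface. By the work of Mess [Mes07] for $d=2$ and of Barbot [Bar05] in general, a flat Lorentzian MGHC spacetime of dimension $d+1$ is the quotient of a convex domain of Minkowski space, and is complete in at least one time direction. The main examples come from affine deformations of uniform lattices of $\mathrm{SO}_0(d,1)$, also studied by Bonsante [Bon05].

These theorems assume nothing about the shape of the Cauchy surface. Their starting point is metric: the projection of a spacelike hypersurface to a spacelike hyperplane increases lengths, so the Cauchy surface develops onto an entire graph.

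### Affine spacetimes

Ablondi [Abl25] replaced the Minkowski cone by an arbitrary open proper convex cone $\mathcal C\subset V=\mathbb R^{d+1}$. An *affine spacetime* is a connected manifold modelled on $V$, with transition maps in $\mathrm{SL}(V)\ltimes V$ and a parallel field of such cones. Suppose that $\Gamma<\mathrm{SL}(V)$ divides $\mathcal C$, and let $\Gamma_\tau$ be obtained by adding translation parts to $\Gamma$. Then $\Gamma_\tau$ preserves a maximal convex domain $D_\tau$, and $D_\tau/\Gamma_\tau$ is MGHC. Conversely, every MGHC affine spacetime *with a $C^2$ locally uniformly future-convex Cauchy surface* is of this form [Abl25, Theorems I and II].

The convexity hypothesis supplies a Blaschke metric, which takes the place of the Lorentzian metric in Mess's argument. Without it, the holonomy may contract spacelike directions, and even the injectivity of the developing map is in question.

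### Removing the convexity hypothesis

Let $\sigma_1(g)\ge\dots\ge\sigma_{d+1}(g)$ be the singular values of $g\in\mathrm{SL}(V)$. We call a subgroup $G<\mathrm{SL}(V)$ *bunched* if
$$\sigma_2(g)^2/\sigma_1(g)\longrightarrow0\qquad\text{as }\sigma_1(g)\to\infty,\ g\in G.$$
The group $\mathrm{SO}_0(d,1)$ is bunched, since there $\sigma_2=1$. More generally, every subgroup of $\mathrm{SL}(V)$ preserving $\mathcal C$ is bunched as soon as $\mathbb P(\mathcal C)$, or its dual, has a boundary of class $C^{1,\theta}$ with
$$\theta>\frac{d-1}{2d}$$
(Proposition 5.1). The exponent $\theta=1/2$ works in every dimension.

**Theorem 1.** *Let $(M,\mathcal C)$ be an MGHC affine spacetime of dimension $d+1$. Assume that its linear holonomy is bunched, or that $\mathcal C$ is polyhedral. Then the developing map is an embedding and, up to reversing time, its image $D$ satisfies $D+\overline{\mathcal C}=D$. In particular $M$ is future causally geodesically complete, and its Cauchy surfaces are covered by $\mathbb R^d$.*

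**Theorem 2.** *Let $(M,\mathcal C)$ be an MGHC affine spacetime with bunched linear holonomy. Up to reversing time, exactly one of the following holds.*

1. *$D=V$, and $M$ is finitely covered by the quotient of $V$ by a lattice of translations of a spacelike hyperplane.*
2. *$D$ is an intersection of future sides of null hyperplanes, and contains no past causal ray.*

We deduce that the convex Cauchy surface of [Abl25] exists automatically.

**Theorem 3.** *Let $(M,\mathcal C)$ be an MGHC affine spacetime with bunched linear holonomy. Assume that $\pi_1M$ has no non-trivial solvable normal subgroup. Then the linear holonomy is faithful, its image $\Gamma$ is discrete and divides $\mathcal C$, and, up to reversing time, $M\simeq D_\tau/\Gamma_\tau$ for an affine deformation $\Gamma_\tau$ of $\Gamma$.*

**Remark.** The hypothesis on $\pi_1M$ holds for non-elementary torsion-free hyperbolic groups. It is needed already in the Lorentzian case, to exclude flat factors.

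**Remark.** By Kassel's estimate on singular values under deformation [Kas12], all small deformations in $\mathrm{SL}(V)$ of a uniform lattice of $\mathrm{SO}_0(d,1)$ are bunched. The theorems thus cover small bulging deformations, which give non-quadratic cones in every dimension [Abl25, Appendix A].

### The role of the parallel volume

The parallel volume cannot be dropped, even if one allows only homotheties in addition.

**Theorem 4.** *There is a $(4+1)$-dimensional MGHC spacetime with a flat affine structure and a parallel cone field, but no parallel volume, in which every causal geodesic is incomplete in both directions. Its Cauchy horizon is not locally convex. Its holonomy is generated by a homothety and by a surface subgroup of $\mathrm{SL}(\mathbb R^5)$ on which $\sigma_2^2=\sigma_1$.*

We do not settle the question for arbitrary cones. In particular, our results leave open the strictly convex cones of small Hölder exponent. Theorem 4 shows why our proof stops at bunching.

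### Relation with closed affine manifolds

Theorem 1 is a globally hyperbolic counterpart of Carrière's theorem [Car89] that a closed equiaffine manifold is complete if its holonomy contracts at most one direction at a time. A bunched group may contract $d$ directions. Recent results allowing several contracted directions, such as those of Diaf, Galiay and Hanounah [DGH26], concern closed manifolds and assume an injective developing map.

From Fried [Fri80] and Carrière we borrow the idea of following an equivariant family of boxes as it degenerates. The new points are that in a recollapsing spacetime the horizon is ruled by complete null rays, and that the boxes along these rays are too thin for the horizon to bend the wrong way.

### Organisation of the article

Section 1 gathers background, and Section 2 studies causality in the universal cover. Section 3 reduces completeness to excluding a two-sided bound on causal segments. Section 4 describes the horizon when this bound holds. Sections 5 and 6 treat bunched holonomy and polyhedral cones, and Section 7 proves Theorems 1, 2 and 3. Appendix A proves Theorem 4.

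## 1. Background

### 1.1. Conventions

We write $u\le v$ if $v-u\in\overline{\mathcal C}$. The open cone $\mathcal C^*$ consists of the linear forms positive on $\overline{\mathcal C}\setminus\{0\}$. A hyperplane is *spacelike* if it is directed by the kernel of a form in $\mathcal C^*$, and *null* if it is directed by the kernel of a non-zero form in $\partial\mathcal C^*$.

A future causal curve is a piecewise $C^1$ curve with velocity in $\overline{\mathcal C}\setminus\{0\}$. A Cauchy surface is a $C^1$ spacelike hypersurface met exactly once by every inextensible causal curve. A globally hyperbolic spacetime is *maximal* if every embedding into another one that takes Cauchy surfaces to Cauchy surfaces is onto.

From now on $M$ is an MGHC affine spacetime with Cauchy surface $S$. Since $M\simeq S\times\mathbb R$ [Abl25, Section 1], the preimage $\widetilde S$ of $S$ is connected and is a Cauchy surface of $\widetilde M$. We set $\pi=\pi_1M$, and denote by $\mathrm{dev}$, $\rho$ and $L$ the developing map, the holonomy and its linear part.

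Tangent spaces are identified with $V$ through $\mathrm{dev}$. We write $x+v$ for the point at time $1$ of the geodesic from $x$ with velocity $v$, when it exists. The notation $A\asymp B$ means that $A/B$ stays between two positive constants. Each statement below has a time-reversed version, which we use freely.

### 1.2. The affine sphere

Let $\Sigma\subset\mathcal C$ be the Cheng–Yau affine sphere, and $F$ the $1$-homogeneous function equal to $1$ on $\Sigma$. We use the following facts [Abl25, Sections 2, 4 and 6].

- The function $F$ is smooth and positive on $\mathcal C$, and extends continuously by $0$ to $\partial\mathcal C$. It is invariant under the elements of $\mathrm{SL}(V)$ preserving $\mathcal C$.
- The Gauss map of $\Sigma$ is a diffeomorphism onto the set of spacelike linear hyperplanes. Hence $\widetilde S$ has a continuous equivariant normal field $N:\widetilde S\to\Sigma$, defined by $\ker \mathrm dF_{N_y}=\mathrm T_y\widetilde S$.
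- The distance from a point of $\Sigma$ to $\partial\mathcal C$ tends to $0$ at infinity.

For $w\in\mathcal C$, the set $w+\overline{\mathcal C}$ lies at a positive distance from $\partial \mathcal C$. The last fact therefore gives
$$F(w+v)\to\infty\quad\text{as }v\to\infty\text{ in }\overline{\mathcal C}.\tag{1.1}$$

### 1.3. Dividing groups

A torsion-free discrete group $\Gamma<\mathrm{SL}(V)$ *divides* $\mathcal C$ if it preserves $\mathcal C$ and acts cocompactly on $\mathbb P(\mathcal C)$. The following results are used only for Theorem 3.

- **(D1)** If $\Gamma$ divides $\mathcal C$, then it divides $\mathcal C^*$, and every $\Gamma$-invariant convex cone meeting $\mathcal C^*$ contains $\mathcal C^*$ ([Vey70, Proposition 3]; see [Abl25, Section 5]).
- **(D2)** Let $\Gamma_\tau$ be an affine deformation of such a group. Among the $\Gamma_\tau$-invariant open convex sets with recession cone $\overline{\mathcal C}$ there is a largest one, $D_\tau$. Each form of $\partial\mathcal C^*$ has the same infimum on all these sets [Abl25, Section 5].
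- **(D3)** If $H<\mathrm{GL}(V)\ltimes V$ is discrete, then the identity component of the closure of its linear part is solvable (Auslander; see [Rag72, Theorem 8.24]).

## 2. Causality in the universal cover

### 2.1. The envelope

The construction below is modelled on the enveloping space of conformally flat spacetimes [Sma23]. Fix $e\in\mathcal C$ and set
$$\mathcal E=\widetilde S\times\mathbb R,\qquad \mathrm{dev}(y,t)=\mathrm{dev}(y)+te .$$
This map is a local homeomorphism, so $\mathcal E$ inherits an affine structure and the cone field $\mathcal C$. We identify $\widetilde S$ with $\{t=0\}$, and call *vertical* the lines directed by $e$. Translation along them is defined for all times. Since $\widetilde S$ is spacelike, $t$ increases strictly along future causal curves.

Every geodesic of $\widetilde M$ directed by $e$ meets $\widetilde S$ exactly once. This identifies $\widetilde M$ with an open subset of $\mathcal E$. Let $\mathcal D\supset\widetilde M$ be the set of points of $\mathcal E$ through which every maximal causal geodesic meets $\widetilde S$.

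**Lemma 2.1.** *Let $x\in\mathcal D$ with $t(x)<0$, and let $K(x)$ be the union of the causal segments from $x$ to $\widetilde S$. Then $K(x)$ is a compact subset of $\mathcal D$, and every future causal curve from $x$ stays in $K(x)$ as long as $t\le0$. The set $\mathcal D$ is open and admits $\widetilde S$ as a Cauchy surface.*

*Proof.* Causal directions form a compact set and are transverse to $\widetilde S$. So the time at which a causal geodesic meets $\widetilde S$ is defined and continuous for all directions and all starting points near $x$. Hence $K(x)$ is compact and $x$ is interior to $\mathcal D$. The same holds when $t(x)>0$, and $\widetilde S$ lies in the open set $\widetilde M$. Thus $\mathcal D$ is open.

The map $\mathrm{dev}$ embeds $K(x)$ as a star-shaped subset of $\mathrm{dev}(x)+\overline{\mathcal C}$. Relative to this cone, the points with $t<0$ are interior. A future causal curve from $x$ develops into the cone, so it stays in $K(x)$ until it meets $\widetilde S$. If it never meets $\widetilde S$, its development is monotone and bounded, and the curve has an endpoint in $K(x)$.

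Apply this to a segment from $x$ followed by a maximal causal ray: it gives $K(x)\subset\mathcal D$. It then follows that inextensible causal curves of $\mathcal D$ meet $\widetilde S$. They do so only once, by the monotonicity of $t$. ∎

For $t(x)>0$ we define $K(x)$ symmetrically.

**Lemma 2.2.** *The action of $\pi$ extends to a free and proper action on $\mathcal D$, and $\widetilde M=\mathcal D$.*

*Proof.* Let $\gamma\in\pi$. Each point of $\mathcal D$ is uniquely of the form $y+sL(\gamma)^{-1}e$ with $y\in\widetilde S$. Sending it to $\gamma y+se$ defines an embedding $\mathcal D\to\mathcal E$ that develops to $\rho(\gamma)$. Its image has $\widetilde S$ as a Cauchy surface, so it lies in $\mathcal D$. Such a map is determined by its restriction to $\widetilde S$, so we obtain an action extending the one on $\widetilde M$.

For a compact set $Q\subset\mathcal D$, the set of points where causal geodesics through $Q$ meet $\widetilde S$ is compact, and it depends equivariantly on $Q$. Hence the action is proper. The stabiliser of a point is then finite, so its linear part fixes a vector of $\mathcal C$. It therefore fixes a timelike geodesic pointwise, hence a point of $\widetilde S$, and it is trivial.

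Thus $\mathcal D/\pi$ is an affine spacetime containing $M$, with Cauchy surface $S$. An inextensible causal curve of $\mathcal D/\pi$ meets $M$ in exactly one interval, since each such interval contains a point of $S$. So every Cauchy surface of $M$ is one of $\mathcal D/\pi$, and maximality gives $M=\mathcal D/\pi$. ∎

The equality $\widetilde M=\mathcal D$ is our only use of maximality. Together with Lemma 2.1 it gives:

> (2.1) A future causal curve of $\mathcal E$ starting in $\widetilde M$ stays in $\widetilde M$ as long as $t\le0$.

### 2.2. Visibility

For $x,z\in\widetilde M$, write $x\preceq z$ if $z=x+v$ for some $v\in\overline{\mathcal C}$, the segment lying in $\widetilde M$.

**Lemma 2.3.**

1. *Let $c$ be a path in $\widetilde M$ with $c(0)\preceq z$ and $\mathrm{dev}\,c(r)\le\mathrm{dev}\,z$ for all $r$. Then $c(r)\preceq z$ for all $r$.*
2. *If $x\preceq z$ and $0\le w\le\mathrm{dev}\,z-\mathrm{dev}\,x$, then $x+w$ exists in $\widetilde M$ and $x+w\preceq z$.*

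*Proof.* Given $x,z\in\widetilde M$, choose $x'\in\widetilde M$ vertically below $x$ with $t(x')<0$, and $z'\in\widetilde M$ vertically above $z$ with $t(z')>0$. By Lemma 2.1, all causal curves from points near $x$ to points near $z$ lie in the compact set $K(x')\cup K(z')\subset\widetilde M$. Also, a geodesic that stays in a compact set during a bounded time interval extends to the end of this interval. Indeed, it has a cluster point and its development converges.

In (1), the set of $r$ with $c(r)\preceq z$ is open, because $v\mapsto z-v$ is a section of $\mathrm{dev}$ over an open set. The two observations above show that it is closed.

In (2), as long as $x+rw$ exists with $r\le1$, it satisfies $x+rw\preceq z$ by (1). So it stays in a compact set, and it exists for $r=1$. ∎

By (1), the endpoints of a causal curve of $\widetilde M$ are related by $\preceq$. In particular $\preceq$ is transitive.

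## 3. Bounded and unbounded spacetimes

As $S$ is compact, we can fix a positive multiple $T$ of $N$ such that $y\pm3T_y$ exist in $\widetilde M$ for all $y\in\widetilde S$. The norms
$$|v|_y=\inf\{r>0 : -rT_y\le v\le rT_y\}$$
are continuous and equivariant in $y$. They are monotone: $0\le u\le v$ implies $|u|_y\le|v|_y$. By Lemma 2.3(2), $y+v$ exists in $\widetilde M$ whenever $|v|_y\le1$.

**Definition 3.1.** The spacetime $M$ is *past bounded* if there is a constant $C$ such that, for all $y\in\widetilde S$ and $x\preceq y+T_y$,
$$|\mathrm{dev}(y+T_y)-\mathrm{dev}\,x|_y\le C .$$
*Future bounded* is defined symmetrically. We say that $M$ *recollapses* if it is both.

The next proof adapts the Lorentzian construction of rays maximising the distance to a compact Cauchy surface [EG92].

**Proposition 3.2.** *If $M$ is not past bounded, then $\mathrm{dev}$ is injective and its image $D$ satisfies $D-\overline{\mathcal C}=D$. Moreover, $\mathrm{dev}(\widetilde S)$ meets every timelike line exactly once, and lies on the closed past side of one of its tangent hyperplanes.*

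*Proof.* By cocompactness, there are $y_k\to y_\infty$ in $\widetilde S$ and $x_k\preceq y_k+T_{y_k}$ with $\mathrm{dev}\,x_k\to\infty$. For large $k$ we have $x_k\preceq y_\infty+2T_{y_\infty}$. Set $z=y_\infty+3T_{y_\infty}$. By (1.1), the $F$-length of the segment from $x_k$ to $z$ tends to infinity. The part of this segment where $t\ge0$ lies in the compact set $K(z)$. Therefore
$$\delta_k=\max\{F(\mathrm{dev}\,y-\mathrm{dev}\,x_k): y\in\widetilde S,\ x_k\preceq y\}\longrightarrow\infty .$$

The maximum is attained in a timelike direction, hence at a critical point $y'_k$. So $x_k=y'_k-\delta_kN_{y'_k}$. Translating the pairs $(x_k,y'_k)$ by elements of $\pi$, we may assume that $y'_k$ converges to some $y\in\widetilde S$. Then every compact subset of $V$ lies in $\mathrm{dev}\,x_k+\mathcal C$ for large $k$.

Let $x\in\widetilde M$. Join $y'_k$ to $y$ by a short path, and $y$ to $x$ by a fixed path. The time-reversed Lemma 2.3(1) gives
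$$x_k\preceq x\quad\text{for all large }k.$$
So $x$ is determined by $\mathrm{dev}\,x$, and $\mathrm{dev}$ is injective. By the time-reversed Lemma 2.3(2), $x-v$ exists for every $v\in\overline{\mathcal C}$.

A timelike line now meets $D$ in a non-empty interval. This interval is an inextensible causal curve, so it meets $\mathrm{dev}(\widetilde S)$ once. Finally, take $x\in\widetilde S$. The definition of $\delta_k$ gives, for large $k$,
$$F\bigl(N_{y'_k}+\delta_k^{-1}(\mathrm{dev}\,x-\mathrm{dev}\,y'_k)\bigr)\le1=F(N_{y'_k}).$$
Letting $k\to\infty$, we get $\mathrm dF_{N_y}(\mathrm{dev}\,x-\mathrm{dev}\,y)\le0$. ∎

Theorem 1 thus amounts to excluding recollapse.

## 4. The Cauchy horizon

In this section $M$ is past bounded, with constant $C$.

Fix a linear form $\xi$ with $\xi(e)=1$, and call $\xi\circ\mathrm{dev}$ the *height*. The space $\mathcal B\simeq\widetilde S$ of vertical lines of $\mathcal E$ is an affine manifold, developing into $V/\mathbb Re$. On a line $b\in\mathcal B$, the points of $\widetilde M$ are those with height in an interval $(h^-(b),h^+(b))$, and $h^-(b)$ is finite. The lower endpoints form the *past horizon* $H^-\subset\mathcal E$.

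The function $h^-$ is upper semi-continuous because $\widetilde M$ is open. By (2.1), no point in the past of a point of $H^-$ lies in $\widetilde M$, so $h^-$ is also lower semi-continuous.

A *generator* at $p\in H^-$ is a vector $\ell\in\overline{\mathcal C}\setminus\{0\}$ such that the maximal ray of $\mathcal E$ from $p$ directed by $\ell$ does not meet $\widetilde S$. Since $p\notin\mathcal D$, every point $p$ of $H^-$ has a generator.

**Proposition 4.1.** *Let $\ell$ be a generator at $p$. Then $p+s\ell$ exists and lies in $H^-$ for all $s\ge0$. Let $y(s)=p+s\ell+a(s)e$ be the point of $\widetilde S$ above it. Then*
$$p+\varepsilon e\preceq y(s)\ \text{ for }0<\varepsilon<a(s),\qquad\text{and}\qquad|s\ell|_{y(s)}\le C .$$

*Proof.* Suppose that $p+s\ell$ exists. Follow the direction $\ell$ from $p+\varepsilon e$ during time $s$, then go vertically up to $y(s)$. By (2.1), this causal curve lies in $\widetilde M$. This proves the first relation, and the second follows from past boundedness and the monotonicity of the norm.

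It also shows that $p+s\ell+\varepsilon e\in\widetilde M$. On the other hand $p+s\ell\notin\widetilde M$, because its geodesic misses $\widetilde S$. So $p+s\ell\in H^-$.

Since $|s\ell/C|_{y(s)}\le1$, the point $y(s)+s\ell/C$ exists. Translating this segment by $-a(s)e$ extends the ray from $p$ up to time $s(1+1/C)$. Hence the ray is complete. ∎

Choose $\gamma_s\in\pi$ such that $\gamma_s^{-1}y(s)$ stays in a compact set, and set $g_s=L(\gamma_s)$. For a fixed Euclidean norm we have
$$|v|_{y(s)}\asymp\|g_s^{-1}v\|.$$
Proposition 4.1 gives $\|g_s^{-1}\ell\|\to0$, so $\sigma_1(g_s)\to\infty$. As $\det g_s=1$, also $\sigma_{d+1}(g_s)\to0$. Unit vectors lie between $-Ae$ and $Ae$ for some constant $A$, so their norms $|\cdot|_{y(s)}$ are at most $A|e|_{y(s)}$. Consequently
$$|e|_{y(s)}\asymp1/\sigma_{d+1}(g_s)\longrightarrow\infty .\tag{4.1}$$

The following estimate limits how far $\widetilde M$ can dip near $p$.

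**Lemma 4.2.** *Let $0<\varepsilon<a(s)$, and let $c$ be a path in $\widetilde M$ starting at $p+\varepsilon e$. Suppose that*
$$\mathrm{dev}\,c(r)=\mathrm{dev}\,p+\varepsilon e+u(r)-b(r)e,\qquad|u(r)|_{y(s)}\le1,\quad b(r)\ge0 .$$
*Then $b(r)\,|e|_{y(s)}\le C$ for all $r$.*

*Proof.* Write $y=y(s)$. We have
$$\mathrm{dev}(y+T_y)-\mathrm{dev}\,c(r)=\bigl(s\ell+(a(s)-\varepsilon)e\bigr)+\bigl(T_y-u(r)\bigr)+b(r)e ,$$
and the three terms lie in $\overline{\mathcal C}$. Since $c(0)\preceq y+T_y$, Lemma 2.3(1) gives $c(r)\preceq y+T_y$. We conclude by past boundedness and monotonicity. ∎

## 5. Bunched holonomy

### 5.1. Hölder regular cones

The relation between boundary regularity and eigenvalues is due to Benoist [Ben04] and Guichard [Gui05]. We need a version for singular values.

**Proposition 5.1.** *Assume that $\mathbb P(\mathcal C)$ or $\mathbb P(\mathcal C^*)$ has a $C^{1,\theta}$ boundary, with $\theta>(d-1)/(2d)$. Then the group of elements of $\mathrm{SL}(V)$ preserving $\mathcal C$ is bunched.*

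*Proof.* Transposition preserves singular values, so it suffices to treat $\mathbb P(\mathcal C)$. Let $g$ preserve $\mathcal C$, with $\sigma_1=\sigma_1(g)$ large. The convex body $I=\{v:-ge\le v\le ge\}$ is the image by $g$ of a fixed symmetric convex body. It is therefore comparable to an ellipsoid with semi-axes $\sigma_1,\dots,\sigma_{d+1}$. Considering its diameter and its inradius, we get
$$\|ge\|\asymp\sigma_1,\qquad\operatorname{dist}(ge,\partial\mathcal C)\asymp\sigma_{d+1}.$$

Let $u=ge/\|ge\|$ and $r=\operatorname{dist}(u,\partial\mathcal C)\asymp\sigma_{d+1}/\sigma_1$. Let $P$ be the tangent hyperplane of $\partial\mathcal C$ at a point nearest to $u$. By Hölder regularity, there is a uniform $c>0$ such that $u\pm w\in\mathcal C$ for all $w\in P$ with $\|w\|\le c\,r^{1/(1+\theta)}$. So $I$ contains a $d$-dimensional ball of radius $c\|ge\|r^{1/(1+\theta)}$, which bounds $\sigma_d$ from below.

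Set $\lambda_i=\log\sigma_i$, $\Lambda=\lambda_1-\lambda_{d+1}$ and $\kappa=\theta/(1+\theta)$. Applying this bound to $g$ and to $g^{-1}$ gives
$$\lambda_d-\lambda_{d+1}\ge\kappa\Lambda-O(1),\qquad x:=\lambda_1-\lambda_2\ge\kappa\Lambda-O(1).$$
From $0=\sum\lambda_i\ge\lambda_1+\lambda_2+(d-2)\lambda_d+\lambda_{d+1}$ we deduce
$$(d+1)\lambda_1\le x+\bigl((d-2)(1-\kappa)+1\bigr)\Lambda+O(1).$$
Since $\lambda_1-2\lambda_2=2x-\lambda_1$, it follows that
$$(d+1)(\lambda_1-2\lambda_2)\ge\bigl((3d-1)\kappa-(d-1)\bigr)\Lambda-O(1).$$
The coefficient of $\Lambda$ is positive exactly when $\theta>(d-1)/(2d)$. ∎

### 5.2. Convexity of the horizon

**Proposition 5.2.** *If $M$ is past bounded and $L(\pi)$ is bunched, then $h^-$ is convex along every segment of $\mathcal B$.*

*Proof.* Suppose not. Along some segment parametrised by $r\in[0,1]$, the function $h^-$ exceeds its affine interpolation somewhere. For small $\delta>0$, their difference minus $\delta r(1-r)$ has an interior maximum. At this point $h^-$ is touched from above by a concave parabola. Hence there are $p\in H^-$, $w\in V$ and $r_1>0$ such that the curve
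$$c(r)=p+rw-\delta r^2e,\qquad|r|\le r_1,$$
lies on or above $H^-$ and strictly below $\widetilde S$. In particular $c+\varepsilon e$ is a path in $\widetilde M$ for all small $\varepsilon>0$.

Take a generator at $p$, and write $\sigma_i=\sigma_i(g_s)$. The bunching condition for $g_s^{-1}$ reads
$$\sigma_d^2/\sigma_{d+1}\longrightarrow\infty .\tag{5.1}$$
Since $\sigma_{d+1}\to0$, we also have $\sigma_d/\sigma_{d+1}\to\infty$.

Let $W_s$ be the hyperplane spanned by the $d$ longest axes of the image of the unit ball by $g_s$. On $W_s$, the norm of $g_s^{-1}$ is $1/\sigma_d$. By (4.1), $\|g_s^{-1}e\|\asymp1/\sigma_{d+1}$, which is much larger than $1/\sigma_d$. So the distance from $e$ to $W_s$ is bounded below for large $s$. We can therefore write
$$w=w_s+\beta_se,\qquad w_s\in W_s,\qquad|w_s|_{y(s)}\le A/\sigma_d,$$
with $A$ independent of $s$.

Choose $r_s$ with $|r_s|=\min(r_1,\sigma_d/A)$ and $r_s\beta_s\le0$. Between $0$ and $r_s$, the path $c+\varepsilon e$ satisfies the hypotheses of Lemma 4.2 for small $\varepsilon$, with $u(r)=rw_s$ and $b(r)=\delta r^2-r\beta_s$. Hence $\delta r_s^2|e|_{y(s)}\le C$. By (4.1), this means
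$$\min(1,\sigma_d)^2=O(\sigma_{d+1}),$$
which contradicts (5.1) and $\sigma_{d+1}\to0$. ∎

**Corollary 5.3.** *If $L(\pi)$ is bunched, then $M$ does not recollapse.*

*Proof.* Otherwise $h^-$ is convex and $h^+$ is concave along segments. Let $\ell$ be a generator at $p\in H^-$. The complete ray $p+s\ell$ projects to a half-line of $\mathcal B$, along which $h^-$ is affine. On this half-line $h^+-h^-$ is concave and positive, hence non-decreasing. So the parallel ray $y(0)+s\ell$ stays in $\widetilde M$ for all $s\ge0$. This contradicts future boundedness. ∎

## 6. Polyhedral cones

For polyhedral cones we do not prove convexity of the horizon. We use the following property instead.

**Lemma 6.1.** *Let $M$ be past bounded, $p\in H^-$ and $v\in\overline{\mathcal C}\setminus\{0\}$. If the segment from $p-v$ to $p$ lies in $H^-$, then $v$ is a generator at $p$.*

*Proof.* Suppose that the ray from $p$ directed by $v$ meets $\widetilde S$. By (2.1) applied to its small vertical translates, it runs in $H^-$ until it enters $\widetilde M$. Moving $p$ along it, we may assume that $p+rv\in\widetilde M$ for all small $r>0$.

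Take a generator at $p$. For small $\varepsilon>0$ we have $p-v+\varepsilon e\preceq p+\varepsilon e\preceq y(s)$. So $|v|_{y(s)}\le C$ for all $s$.

Fix $r\in(0,1/C]$ small, and $\delta>0$ with $p+rv-\delta e\in\widetilde M$. Apply Lemma 4.2 to the path that goes from $p+\varepsilon e$ to $p+\varepsilon e+rv$, and then vertically down by $\delta$. It gives $\delta|e|_{y(s)}\le C$ for all $s$, contradicting (4.1). ∎

**Proposition 6.2.** *If $\mathcal C$ is spanned by a basis $e_1,\dots,e_{d+1}$, then $M$ does not recollapse.*

*Proof.* Suppose that it does. We then also have a future horizon $H^+$, whose generators direct complete past rays. We prove the following statement by descending induction on $j$:

> $(P_j)$ Every point of $H^-\cup H^+$ has a generator among $e_1,\dots,e_j$.

The statement $(P_0)$ is absurd.

Let $\ell$ be a generator at $p\in H^-$, and choose $i$ and $c>0$ with $ce_i\le\ell$. By Proposition 4.1 and Lemma 2.3(2), $p+\varepsilon e+sce_i\preceq y(s)$. Hence $p+sce_i$ exists and has $t<0$ for all $s$, so $e_i$ is a generator at $p$. By time symmetry, this proves $(P_{d+1})$.

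Assume $(P_j)$. Suppose that none of $e_1,\dots,e_{j-1}$ is a generator at some $p\in H^-$; the case of $H^+$ is symmetric. Meeting $\widetilde S$ is an open condition on rays. So $e_j$ is a generator at every point of a neighbourhood $O$ of $p$ in $H^-$. For a small $u_0>0$, each $i<j$ and $0\le u\le u_0$, define $\lambda_i(u)$ by
$$p_i(u)=p-ue_i+\lambda_i(u)e\in O .$$
We have $\lambda_i\ge0$ by (2.1).

Let $\varepsilon>0$ be small. The ray $p+\varepsilon e+se_j$ is complete in $\mathcal E$ and starts in $\widetilde M$. It crosses $\widetilde S$ and, by future boundedness, leaves $\widetilde M$ at a point $q=p+\varepsilon e+s_0e_j$ of $H^+$. The vector $e_j$ is not a generator at $q$. By $(P_j)$, some $e_i$ with $i<j$ is one.

Consider the two paths
$$u\mapsto q-ue_i\in H^+,\qquad u\mapsto p_i(u)+s_0e_j\in H^- .$$
Their projections to $\mathcal B$ have the same origin and the same development, so they coincide. Comparing heights gives $\lambda_i(u)<\varepsilon$ on $[0,u_0]$.

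Letting $\varepsilon\to0$, we find $i<j$ with $\lambda_i\equiv0$. By Lemma 6.1, $e_i$ is then a generator at $p$. This contradiction proves $(P_{j-1})$. ∎

**Corollary 6.3.** *If $\mathcal C$ is polyhedral, then $M$ does not recollapse.*

*Proof.* A finite index subgroup $\pi'<\pi$ preserves each extreme ray of $\overline{\mathcal C}$. Let $\mathcal C'\subset\mathcal C$ be the open cone spanned by $d+1$ independent extreme rays, and take $e\in\mathcal C'$. Then $\widetilde S/\pi'$ is a compact Cauchy surface of $(\widetilde M/\pi',\mathcal C')$. The proof of Lemma 2.2 extends this spacetime to $\mathcal D'/\pi'$, where $\mathcal D'\subset\mathcal E$ is defined using $\mathcal C'$. All the preceding results apply to this extension.

By Proposition 6.2 it is, say, not future bounded. By Proposition 3.2, $\mathrm{dev}$ identifies $\mathcal E$ with $V$, and $\widetilde S$ lies on the future side of one of its tangent hyperplanes. This hyperplane is spacelike for $\mathcal C$. So every past $\mathcal C$-causal ray from a point above $\widetilde S$ meets $\widetilde S$. Thus $\{t>0\}\subset\mathcal D=\widetilde M$, and $M$ is not future bounded. ∎

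## 7. Classification

*Proof of Theorem 1.* By Corollaries 5.3 and 6.3, we may assume after reversing time that $M$ is not future bounded. The time-reversed Proposition 3.2 gives the conclusion. ∎

*Proof of Theorem 2.* We keep this time orientation and identify $\widetilde M$ with $D$. There are two cases.

**Case 1: $M$ is not past bounded either.** Then $D=V$. By Proposition 3.2, there are $\nu,\nu'\in\mathcal C^*$ such that $\nu$ is bounded above and $\nu'$ is bounded below on $\widetilde S$. Normalise them by $\nu(e)=\nu'(e)=1$. Then $\nu'-\nu$ is constant on vertical lines and bounded below on $\widetilde S$, which meets all these lines. So $\nu=\nu'$.

The same argument applies to each $L(\pi)$-translate of $\nu$. Hence $L(\pi)$ preserves $\ker\nu$ and fixes the point $N_0\in\Sigma$ with this tangent hyperplane. It therefore preserves the convex body $\{-N_0\le v\le N_0\}$, and is relatively compact.

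Thus $\pi$ acts on $V/\mathbb RN_0\simeq\widetilde S$ as a crystallographic group. By Bieberbach's theorem, a finite index subgroup has trivial linear part on $V/\mathbb RN_0$, and hence on $V=\mathbb RN_0\oplus\ker\nu$. Its translation vectors lie in $\ker\nu$, because $\nu$ is bounded on $\widetilde S$.

**Case 2: $M$ is past bounded.** Then $D$ contains no past causal ray. We have $\mathcal B=V/\mathbb Re$, and $D$ is the strict epigraph of $h^-$. It is convex by Proposition 5.2.

Let $p\in\partial D$ have generator $\ell$. A supporting hyperplane of $D$ at $p+\ell$ contains $p$ and $p+2\ell$. Its defining form is non-negative on $\mathcal C$ and vanishes on $\ell$, so the hyperplane is null. Thus $D$ has a null supporting hyperplane at each boundary point, and it is the intersection of their open future sides. ∎

*Proof of Theorem 3.* Case (1) of Theorem 2 is excluded, since it gives $\pi$ an infinite abelian normal subgroup. The group $\pi$ acts freely and properly on the open set $D\subset V$. So $\rho$ is injective with discrete image.

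Let $G^0$ be the identity component of the closure of $\Gamma=L(\pi)$. By (D3), $L^{-1}(G^0)$ is a solvable normal subgroup of $\pi$, hence trivial. So $L$ is injective. As $\Gamma\cap G^0$ is dense in $G^0$, the group $\Gamma$ is discrete.

Since $S$ is aspherical, $\Gamma$ is torsion-free, and it acts freely and properly on $\mathbb P(\mathcal C)$. The quotient is a $d$-manifold homotopy equivalent to the closed $d$-manifold $S$, so it is compact. Thus $\Gamma$ divides $\mathcal C$, and $\rho(\pi)$ is an affine deformation $\Gamma_\tau$ of $\Gamma$.

The recession cone $R$ of $D$ contains $\overline{\mathcal C}$ and meets $-\overline{\mathcal C}$ only at $0$. By separation, its dual cone $R^*$ meets $\mathcal C^*$. By (D1), $R^*$ contains $\mathcal C^*$, so $R=\overline{\mathcal C}$. Now (D2) gives $D\subset D_\tau$. It also shows that $D_\tau$ lies on the future side of every null supporting hyperplane of $D$. By Theorem 2, this gives $D_\tau\subset D$. ∎

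## Appendix A. A recollapsing spacetime without parallel volume

This appendix proves Theorem 4. Root configurations of binary forms also underlie the projective structures of Guichard and Wienhard [GW08].

Let $V$ be the space of real binary quartics. Let $\mathcal C$ be the interior of the convex cone spanned by fourth powers of linear forms. A non-zero element of $\overline{\mathcal C}$ is non-negative and vanishes at no more than one point of $\mathbb{RP}^1$.

Let $U\subset V$ be the connected open set of quartics with four distinct real roots. Each $\phi\in U$ cuts $\mathbb{RP}^1$ into two positive and two negative arcs. The group $G=\mathrm{PSL}_2(\mathbb R)\times\mathbb R_{>0}$ preserves $\mathcal C$ and acts properly on $U$. We set
$$M=U/(\Gamma_0\times2^{\mathbb Z}),$$
where $\Gamma_0<\mathrm{PSL}_2(\mathbb R)$ is a torsion-free uniform lattice.

### A compact Cauchy surface

Let $\delta(\phi)$ be the hyperbolic distance between the geodesics subtending the two negative arcs of $\phi$. The level sets of $\delta$ are the $G$-orbits. Let $S_0$ be the orbit of $\phi_0=\mathrm{Re}(x+iy)^4$.

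The tangent space of $S_0$ at $\phi_0$ is spanned by the real and imaginary parts of $(x+iy)^4$ and $(x+iy)^3(x-iy)$. It is the kernel of the mean over the unit circle, and this form lies in $\mathcal C^*$. So $S_0$ is spacelike. Its image in $M$ is compact.

Along a future causal curve in $U$, the negative arcs shrink and $\delta$ is non-decreasing. Suppose that neither arc shrinks to a point. The increments of the curve are then bounded on an open arc, so the curve converges in $V$. Its limit still changes sign four times, and therefore lies in $U$.

Along an inextensible curve, some negative arc must thus shrink to a point in the future, and $\delta\to\infty$. Symmetrically, some positive arc shrinks to a point in the past, and $\delta\to0$. The curve crosses $S_0$, and it does so only once, by monotonicity and transversality.

### Maximality and incompleteness

A point $p\in\partial U$ is divisible by $l^2$ for some non-zero real linear form $l$. So the causal line $p+\mathbb Rl^4$ misses $U$, and in particular $S_0$. In the notation of Section 2, this gives $\widetilde M=\mathcal D$. The universal cover of any extension with the same Cauchy surface embeds in $\mathcal D$, so $M$ is maximal.

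Let $\phi\in U$ and $\psi\in\overline{\mathcal C}\setminus\{0\}$. The quartic $\psi$ is positive on the closure of at least one negative arc of $\phi$. This arc must disappear in finite time along $\phi+s\psi$, so the ray leaves $U$. The same holds in the past, using a positive arc. Every causal geodesic of $M$ is thus incomplete in both directions.

### The horizon

The quartic $p=x^4-x^2y^2$ lies on the past horizon. For small $r\ne0$, the quartic $p+rxy^3$ lies in $U$. So the horizon is not locally convex at $p$.

The complete generator $p+sx^4$ follows the orbit of $p$ under $\mathrm{diag}(\mu,\mu^{-1})$. For $\mu\ge1$, this element acts on $V$ with singular values $\mu^4,\mu^2,1,\mu^{-2},\mu^{-4}$, for a rotation-invariant norm. By the Cartan decomposition, $\sigma_2^2=\sigma_1$ on all of $\mathrm{PSL}_2(\mathbb R)$. This is the borderline case of (5.1), and it completes the proof of Theorem 4. ∎
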